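\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vnull}{\boldsymbol{0}}
\newcommand{\fopt}{\vf_m^{\mathrm{opt}}}
\newcommand{\spK}{\mathcal{K}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dmu}{\,\mathrm{d}\mu(t)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of near instance optimality of the Lanczos method for Stieltjes functions}
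\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lanczos method approximates $f(A)\vb$ by a vector from a Krylov subspace. For Hermitian positive definite $A$ and a Stieltjes function $f$, Schweitzer showed that its error exceeds the smallest possible one by a factor of at most $1+\beta_{m+1}\lmax/\lmin^2\le 1+\kappa(A)^2$, where $\beta_{m+1}$ is the last Lanczos coefficient. We derive this theorem directly from the Lanczos relation and one polynomial division. The point is that a single coordinate of the optimal error already controls the distance between the Lanczos approximation and the optimal one. The argument produces a computable constant that is best possible given the Lanczos coefficients. It never exceeds Schweitzer's constants or the Euclidean-norm constant of Chen and Persson. The same proof applies to the square root and the logarithm.
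\end{abstract}

\section{Introduction}\label{sec:intro}
Vectors of the form $f(A)\vb$, with a large Hermitian matrix $A\in\C^{n\times n}$ and $\vb\in\C^n$, are needed for solving fractional differential equations, for sampling from Gaussian distributions and in lattice quantum chromodynamics. If $A$ is accessible only through matrix-vector products, they are usually computed by the Lanczos method~\cite{Lanczos,Saad}; see~\cite{Handbook} for a survey.

Let $A$ be positive definite, with extreme eigenvalues $\lmin,\lmax$ and condition number $\kappa(A)=\lmax/\lmin$, and let $\|\vb\|=1$ in the Euclidean norm. Starting from $\vv_0=\vnull$, $\vv_1=\vb$ and $\beta_1=0$, the method runs the recurrence
\begin{equation}\label{eq:recurrence}
\beta_{j+1}\vv_{j+1}=A\vv_j-\alpha_j\vv_j-\beta_j\vv_{j-1},\qquad \alpha_j=\vv_j^*A\vv_j\in\R,
\end{equation}
in which $\beta_{j+1}$ is the norm of the right-hand side. It stops at the first index $M$ with $\beta_{M+1}=0$, and we then put $\vv_{M+1}=\vnull$. For $1\le m\le M$, the columns of $V_m=[\vv_1,\dots,\vv_m]$ are an orthonormal basis of the Krylov subspace
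\[
\spK_m(A,\vb)=\{p(A)\vb: p\in\Pi_{m-1}\},
\]
where $\Pi_{m-1}$ consists of the polynomials of degree less than $m$, and $\vv_{m+1}$ is orthogonal to this subspace. In matrix form, \eqref{eq:recurrence} is the Lanczos relation
\begin{equation}\label{eq:relation}
AV_m=V_mT_m+\beta_{m+1}\vv_{m+1}\ve_m^*.
\end{equation}
Here $\ve_1,\dots,\ve_m$ is the standard basis of $\R^m$, and $T_m=V_m^*AV_m$ is real, symmetric and tridiagonal, with eigenvalues in $[\lmin,\lmax]$. The \emph{Lanczos approximation} of $f(A)\vb$ is
\[
\vf_m=V_mf(T_m)\ve_1 .
\]
Following~\cite{Amsel}, we call it \emph{near instance optimal} with constant $C$ if
\begin{equation}\label{eq:nio}
\|f(A)\vb-\vf_m\|\le C\min_{p\in\Pi_{m-1}}\|f(A)\vb-p(A)\vb\|.
\end{equation}

Schweitzer~\cite{Schweitzer} established~\eqref{eq:nio} for all \emph{Stieltjes functions}
\begin{equation}\label{eq:stieltjes}
f(z)=\int_0^\infty\frac{1}{z+t}\dmu,
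\end{equation}
where $\mu$ is a positive measure on $[0,\infty)$ with $\int_0^\infty(1+t)^{-1}\dmu<\infty$. Examples are $z^{-s}$ for $0<s\le1$ and $\log(1+z)/z$. The purpose of this note is to give a simpler proof of his theorem. Apart from elementary linear algebra and calculus, it uses only the facts listed above, and it yields a smaller constant.

Section~\ref{sec:existing} recalls the known bounds and how they were proved. Section~\ref{sec:main} contains the new proof, and Section~\ref{sec:extension} carries it over to further functions. Two examples in Section~\ref{sec:examples} address sharpness, and Section~\ref{sec:conclusions} concludes. Rounding errors are not considered.

\section{Earlier near instance optimality results and their proofs}\label{sec:existing}
For $f(z)=1/z$, the vector $\vf_m$ is the conjugate gradient iterate~\cite{HS}. It minimizes the $A$-norm of the error, so~\eqref{eq:nio} holds with $C=\sqrt{\kappa(A)}$. Weaker variants of~\eqref{eq:nio}, which compare with polynomials of lower degree, are due to Druskin, Greenbaum and Knizhnerman~\cite{DGK} for the exponential and to Amsel et al.~\cite{Amsel} for a class of rational functions.

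Schweitzer's theorem~\cite[Theorem~3.1]{Schweitzer} states that for every Stieltjes function, \eqref{eq:nio} holds with
\begin{equation}\label{eq:schweitzer}
C=1+\beta_{m+1}\frac{\lmax}{\lmin^2}\le 1+\kappa(A)^2 .
\end{equation}
His proof continues the Lanczos process up to step $M$ and treats $T_M$ as a rank-two modification of a block diagonal matrix. The Woodbury identity then expresses the error components inside and outside $\spK_m(A,\vb)$ through two auxiliary functions. A sign analysis of three resolvent entries and a $2\times2$ determinant shows that both are Stieltjes functions up to sign. Finally, they are compared at opposite ends of the spectral interval.

The simplest earlier argument that we know is that of Chen and Persson~\cite[Theorems~1 and~2]{CP}. They obtain
\begin{equation}\label{eq:cp}
C=\frac{\kappa(A)+1}{2\sqrt{\kappa(A)}}
\end{equation}
and show that no smaller function of $\kappa(A)$ will do. They also treat the norms induced by powers of $A$, which we do not consider. Their proof~\cite[Section~2]{CP} starts from three known results: the description of $\vf_m$ by interpolation at the eigenvalues of $T_m$, the integral formula of Frommer, G\"uttel and Schweitzer~\cite{FGS} for the interpolation error, and the orthogonality of the characteristic polynomial of $T_m$. It then bounds the angle between the error and $\spK_m(A,\vb)$ by a Cauchy--Schwarz estimate with an optimized parameter, and ends by bounding the oscillation of an auxiliary Stieltjes function on the spectrum. The constant~\eqref{eq:cp} improves on $1+\kappa(A)^2$. It does not give the first bound in~\eqref{eq:schweitzer}, which can be arbitrarily close to $1$ for fixed $A$; see Example~\ref{ex:two}.

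The proof below gives both bounds in~\eqref{eq:schweitzer}. It needs no Lanczos step after the $m$th, no interpolation, no auxiliary Stieltjes function and no optimization.

\section{A short proof for Stieltjes functions}\label{sec:main}
We prove Schweitzer's theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $A$ be Hermitian positive definite, $\|\vb\|=1$ and $1\le m\le M$, and put $\rho_m=\beta_{m+1}\|T_m^{-1}\ve_m\|$. Then every Stieltjes function $f$ satisfies
\begin{equation}\label{eq:main}
\|f(A)\vb-\vf_m\|\le\sqrt{1+\rho_m^2}\,\min_{p\in\Pi_{m-1}}\|f(A)\vb-p(A)\vb\|,
\end{equation}
and
\begin{equation}\label{eq:constants}
\sqrt{1+\rho_m^2}\le 1+\frac{\beta_{m+1}}{\lmin}\le 1+\beta_{m+1}\frac{\lmax}{\lmin^2}\le 1+\kappa(A)^2 .
\end{equation}
\end{theorem}

The minimum in~\eqref{eq:main} equals $\|f(A)\vb-\fopt\|$, where $\fopt=V_mV_m^*f(A)\vb$ is the orthogonal projection of $f(A)\vb$ onto $\spK_m(A,\vb)$. One auxiliary fact is needed.

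\begin{lemma}\label{lem:sign}
The function $\varphi(t)=\vv_{m+1}^*(A+tI)^{-1}\vb$ is real and does not change sign on $[0,\infty)$.
\end{lemma}

\begin{proof}
If $m=M$, then $\varphi=0$. Otherwise, \eqref{eq:recurrence} gives $\vv_{m+1}=q(A)\vb$ with a real polynomial $q$ of degree $m$. For $t\ge0$, write $q(z)=q(-t)+(z+t)r(z)$ with $r\in\Pi_{m-1}$. As $\vv_{m+1}$ is orthogonal to $r(A)\vb$,
\begin{equation}\label{eq:sign}
0<\vv_{m+1}^*(A+tI)^{-1}\vv_{m+1}=\vv_{m+1}^*\bigl(q(-t)(A+tI)^{-1}\vb+r(A)\vb\bigr)=q(-t)\varphi(t).
\end{equation}
Thus the continuous function $\varphi$ is real and has no zero in $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:relation}, we have $V_m^*(A+tI)-(T_m+tI)V_m^*=\beta_{m+1}\ve_m\vv_{m+1}^*$. For $t\ge0$, multiply by $(T_m+tI)^{-1}$ on the left and by $(A+tI)^{-1}\vb$ on the right to get
\begin{equation}\label{eq:identity}
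(T_m+tI)^{-1}\ve_1-V_m^*(A+tI)^{-1}\vb=\varphi(t)\,\beta_{m+1}(T_m+tI)^{-1}\ve_m .
\end{equation}
The left-hand side has the $\mu$-integral $f(T_m)\ve_1-V_m^*f(A)\vb$, a vector of norm $\|\vf_m-\fopt\|$. The right-hand side has norm at most $\rho_m|\varphi(t)|$, because $\|(T_m+tI)^{-1}\ve_m\|\le\|T_m^{-1}\ve_m\|$ for positive definite $T_m$. Since $\varphi$ does not change sign and has the $\mu$-integral $\vv_{m+1}^*f(A)\vb$, we obtain
\begin{equation}\label{eq:key}
\|\vf_m-\fopt\|\le\rho_m\int_0^\infty|\varphi(t)|\dmu=\rho_m\,|\vv_{m+1}^*f(A)\vb|\le\rho_m\,\|f(A)\vb-\fopt\|,
\end{equation}
where the last step uses $\vv_{m+1}^*\fopt=0$. The vectors $\vf_m-\fopt\in\spK_m(A,\vb)$ and $f(A)\vb-\fopt$ are orthogonal, so Pythagoras' theorem gives~\eqref{eq:main}. Finally, \eqref{eq:constants} follows from $\rho_m\le\beta_{m+1}/\lmin$ and $\beta_{m+1}=\vv_{m+1}^*A\vv_m\le\lmax$.
\end{proof}

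\begin{remark}\label{rem:credit}
Splitting the error at $\fopt$ and exploiting an integrand of constant sign are ideas from~\cite{Schweitzer}. An identity equivalent to~\eqref{eq:identity} appears in the proof of Lemma~3.3 there, with the scalar factor expressed through the Woodbury formula. Equation~\eqref{eq:sign} is a classical identity for the functions of the second kind associated with orthogonal polynomials; see, e.g.,~\cite{ST}. Sign patterns as in Lemma~\ref{lem:sign} can also be obtained from $M$-matrix theory, which Frommer~\cite{Frommer} used to prove monotone convergence of the Lanczos approximations.

What shortens the proof is keeping the scalar factor in the form $\varphi(t)$. Its integral is the coordinate of the optimal error along $\vv_{m+1}$, so the rest of that error never has to be computed or estimated.
\end{remark}

The proof of Schweitzer's theorem is now complete. We add that Theorem~\ref{thm:main} also contains the bound~\eqref{eq:cp} of Chen and Persson. This follows by the device commonly used to prove Kantorovich's inequality.

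\begin{proposition}\label{prop:kantorovich}
In the setting of Theorem~\ref{thm:main}, $\sqrt{1+\rho_m^2}\le(\kappa(A)+1)/(2\sqrt{\kappa(A)})$.
\end{proposition}

\begin{proof}
Let $\vy=T_m^{-1}\ve_m/\|T_m^{-1}\ve_m\|$ and $\vu=V_mT_m^{-1}\vy$. By~\eqref{eq:relation}, $A\vu=V_m\vy+\rho_m\vv_{m+1}$. Hence $\|A\vu\|^2=1+\rho_m^2$ and $\vu^*A\vu=\vu^*V_m\vy\le\|\vu\|$. Since $\vu^*(A-\lmin I)(\lmax I-A)\vu\ge0$,
\[
1+\rho_m^2\le(\lmin+\lmax)\|\vu\|-\lmin\lmax\|\vu\|^2\le\frac{(\lmin+\lmax)^2}{4\lmin\lmax},
\]
where the last step maximizes the quadratic in $\|\vu\|$.
\end{proof}

\section{Extension to further functions}\label{sec:extension}
Both~\cite[Theorem~4.1]{Schweitzer} and~\cite{CP} also cover $f(z)=zg(z)$ with a Stieltjes function $g$. Additive constants cancel in~\eqref{eq:identity}, so the proof above handles a class that contains these functions.

\begin{theorem}\label{thm:extension}
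Let $\mu$ be a positive measure on $[0,\infty)$ and let $h_t(z)=a(t)-w(t)/(z+t)$, where $a$ and $w$ are real measurable functions and $w\ge0$. If $f(z)=\int_0^\infty h_t(z)\dmu$ converges absolutely for every $z>0$, then $f$ satisfies~\eqref{eq:main}.
\end{theorem}

\begin{proof}
Put $\psi(t)=\vv_{m+1}^*h_t(A)\vb$. This function has the $\mu$-integral $\vv_{m+1}^*f(A)\vb$. Since $\vv_{m+1}^*\vb=0$, it equals $-w(t)\varphi(t)$ and therefore does not change sign. Multiplying~\eqref{eq:identity} by $-w(t)$ and using $V_m^*\vb=\ve_1$ gives
\[
h_t(T_m)\ve_1-V_m^*h_t(A)\vb=\psi(t)\,\beta_{m+1}(T_m+tI)^{-1}\ve_m .
\]
Integration yields~\eqref{eq:key} with $\psi$ in place of $\varphi$, and hence~\eqref{eq:main}.
\end{proof}

The choice $a(t)=1$, $w(t)=t$ gives $h_t(z)=z/(z+t)$, and thus all functions $zg(z)$ with $g$ Stieltjes, among them $\sqrt z$ and $\log(1+z)$. The formula
\[
\log z=\int_0^\infty\Bigl(\frac1{1+t}-\frac1{z+t}\Bigr)\,\mathrm{d}t
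\]
shows that $\log(A)\vb$ is covered for every positive definite $A$, without the restriction $\lmin>1$ made in~\cite[Section~5]{Schweitzer}.

\section{Examples}\label{sec:examples}
Both examples can be checked by hand. The first shows that~\eqref{eq:main} cannot be improved, and the second compares the constants.

\begin{example}\label{ex:sharp}
Let $T\in\R^{m\times m}$ be any symmetric positive definite tridiagonal matrix with positive subdiagonal entries, and let $\beta>0$. For $\alpha>\beta^2\ve_m^*T^{-1}\ve_m$, put
\[
A=\begin{bmatrix}T&\beta\ve_m\\ \beta\ve_m^*&\alpha\end{bmatrix},\qquad \vb=\begin{bmatrix}\ve_1\\0\end{bmatrix}.
\]
Then $A$ is positive definite, the Lanczos vectors are the standard basis of $\R^{m+1}$, and $T_m=T$, $\beta_{m+1}=\beta$. Take $f(z)=1/z$. The first inequality in~\eqref{eq:key} is an equality because $\mu$ is the unit mass at $0$. So is the second, because $f(A)\vb-\fopt=\varphi(0)\vv_{m+1}$. This vector is nonzero by~\eqref{eq:sign}. Therefore $\sqrt{1+\rho_m^2}$ is the smallest constant in~\eqref{eq:nio} that depends only on $T_m$ and $\beta_{m+1}$ and is valid for all Stieltjes functions.
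\end{example}

\begin{example}\label{ex:two}
Let $m=1$, $A=\diag(1,\kappa)$ with $\kappa>1$, and $\vb=(\cos\theta,\sin\theta)^*$ with $0<\theta<\pi/2$. Then
\[
\beta_2=(\kappa-1)\sin\theta\cos\theta,\qquad \rho_1=\frac{\beta_2}{\cos^2\theta+\kappa\sin^2\theta}.
\]
As $\theta\to0$, both $\sqrt{1+\rho_1^2}$ and Schweitzer's constant $1+\beta_2\kappa$ tend to $1$, while~\eqref{eq:cp} stays fixed above $1$. For $\tan\theta=1/\sqrt\kappa$ we get $\rho_1=(\kappa-1)/(2\sqrt\kappa)$, so Proposition~\ref{prop:kantorovich} holds with equality. With this angle and $\kappa=100$, the constants in~\eqref{eq:main} and~\eqref{eq:cp} equal $5.05$, whereas $1+\beta_2\kappa\approx981$. Thus neither of the two earlier bounds implies the other, and~\eqref{eq:main} implies both.
\end{example}

\section{Conclusions}\label{sec:conclusions}
Near instance optimality of the Lanczos method for Stieltjes functions follows from the two identities~\eqref{eq:sign} and~\eqref{eq:identity} and one integration. The resulting constant $\sqrt{1+\rho_m^2}$ is obtained from one tridiagonal solve and requires no knowledge of the spectrum of $A$. It is attained for every choice of Lanczos coefficients and gives the Euclidean-norm upper bounds of~\cite{Schweitzer} and~\cite[Theorem~1]{CP}.

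The argument depends on $\varphi$ being a scalar function of constant sign. For poles off the real axis, or for the block Lanczos method, a substitute for Lemma~\ref{lem:sign} would have to be found.

\end{document}
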